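\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Corollary}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem{theoremn}{Theorem}
\theoremstyle{definition}
\newtheorem{Construction}[thm]{Construction}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\cM}{\overline{\mathcal{M}}}
\newcommand{\quot}{/\hspace{-1.2mm}/}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Effective cycles on moduli of points on the line]{Effective cycles on moduli spaces of configurations of points on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

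\begin{abstract}
Let $\Sigma_m$ be the quotient $(\P^1)^{m+3}\quot PGL(2)$ for the symmetric polarization. Its cones of effective curves and divisors are known to be generated by boundary strata. We prove that the whole cone of effective curves of $\cM_{0,n}$ is a face of the cone of effective $k$-cycles of $\Sigma_m$ whenever $\sqrt{2m}+14n\leq k\leq m+4-n$, and that the strata on this face correspond to the F-curves. Together with Alexeev's counterexample to the F-conjecture, this gives a negative answer to Fulton's question for $\Sigma_m$ for all but $\sqrt{2m}+O(1)$ values of $k$, in every characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
This paper is concerned with cycles of arbitrary dimension on the GIT quotient $\Sigma_m=(\P^1)^{m+3}\quot PGL(2)$, taken with the symmetric polarization. This is an $m$-dimensional compactification of $\mathcal{M}_{0,m+3}$, stratified according to which of the points coincide. The first cases are the quintic del Pezzo surface $\Sigma_2$ and the Segre cubic $\Sigma_3$, and for every even $m$ we get a smooth Fano variety.

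Unless otherwise stated we work over $\mathbb{C}$. We write $A_k(X)$ for the Chow group of $k$-cycles with real coefficients, $\Eff_k(X)\subset A_k(X)$ for the convex cone spanned by the classes of subvarieties, and $\NE(X)=\Eff_1(X)$. On $\cM_{0,n}$ rational and numerical equivalence agree \cite{Ke92}. Pulling back to $\cM_{0,m+3}$, one sees that they agree on $\Sigma_m$ for even $m$ as well.

W. Fulton asked whether $\Eff_k(\cM_{0,n})$ is generated by boundary strata, see \cite{KM13}. For divisors S. Keel and P. Vermeire showed that it is not \cite{Ve02}. The case of curves, where the strata are called F-curves, became the F-conjecture \cite{GKM02}. It holds for $n\leq 8$ \cite{KM13,FM25}, but V. Alexeev has just disproved it.

\begin{thm*}[{\cite[Corollary 1.2]{Al26a}, \cite[Section 1]{Al26b}}]
There is an integer $n_0$ such that, over any algebraically closed field, $\NE(\cM_{0,n})$ is not generated by F-curves for $n\geq n_0$. In characteristic $p=2,3,5,7$ this already happens for $n=33,28,40,17$ respectively, and in characteristic $p\geq 11$ for $n=2p+2$.
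\end{thm*}

The quotient $\Sigma_m$ has so far appeared to be free of these phenomena. M. Bolognesi and A. Massarenti proved the analogue of the F-conjecture for it \cite[Theorem 1]{BM21}, and D. Ricci has obtained the same conclusion for certain Hassett spaces \cite{Ri26}. The effective divisors of $\Sigma_m$ are generated by the boundary too, by classical invariant theory. So neither the divisors of Keel and Vermeire nor the curves of Alexeev remain counterexamples once they are pushed forward to the quotient. Moreover, $\Sigma_m$ is a small modification of the blow-up of $\P^m$ at $m+2$ general points \cite[Section 2]{BM21}, and I. Coskun, J. Lesieutre and J. C. Ottem proved that linear spaces generate the effective cycles of this blow-up in every dimension \cite[Theorem 3.1]{CLO16}.

We show that Fulton's question for $\Sigma_m$ nevertheless has a negative answer in almost every dimension.

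\begin{theoremn}\label{A}
There is a constant $c$ with the following property. If
$$\sqrt{2m}+c\leq k\leq m-c,$$
then $\Sigma_m$ contains a $k$-dimensional subvariety whose class is not a non-negative combination of classes of boundary strata. This holds over any algebraically closed field.
\end{theoremn}

The reason is that $\Sigma_m$ retains the entire cone of curves of $\cM_{0,n}$, in the form of cycles of higher dimension. The following is our main result. Its proof does not use Alexeev's theorem.

\begin{theoremn}\label{B}
Let $n\geq 4$ and $2\leq k\leq m+4-n$, and assume that $k\geq\sqrt{2m}+14n$ or $k\geq m/2$. Then there is an injective linear map
$$\Phi:A_1(\cM_{0,n})\longrightarrow A_k(\Sigma_m)$$
which identifies $\NE(\cM_{0,n})$ with a face of $\Eff_k(\Sigma_m)$. The classes of boundary strata lying on this face are exactly the images of the classes of the F-curves.
\end{theoremn}

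For instance, the F-conjecture for $\cM_{0,n}$, $n\geq 6$, is Fulton's question for one face of the cone of middle dimensional cycles of the Fano manifold $\Sigma_{2n-8}$. The same method shows that many strata are rigid.

\begin{theoremn}\label{C}
Let $Z\subset\Sigma_m$ be a boundary stratum of dimension $k\geq 1$. Assume that $k\geq m/2$, or that no more than $(k-3)/2$ points coincide at any one place in the general configuration of $Z$. Then $Z$ is the only effective cycle in its class, and it spans an extremal ray of $\Eff_k(\Sigma_m)$.
\end{theoremn}

Faces of cones of cycles are usually found by measuring how much the dimension of a subvariety drops under a morphism, as in the work of D. Chen and I. Coskun \cite{CC15}. We would like to apply this idea to the maps forgetting a set $J$ of points. These are only rational on $\Sigma_m$: the fibrations of \cite[Section 2]{BM21} forget a single point. Our key observation is that on $k$-cycles one can still forget up to about $k$ points numerically. Namely, we construct a linear form on $A_k(\Sigma_m)$ which is non-negative on subvarieties, and which detects a drop in dimension unless nearly half of the points coincide. It is the integral of an equivariant differential form, and its positivity comes from the representation theory of $SU(2)$. Since we need to divide the points into about $k$ sets, each small enough to be forgotten, the method applies as soon as $k^2$ is of the order of $m$.

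We do not decide Fulton's question for $2\leq k<\sqrt{2m}+c$, nor in codimension between $2$ and $c$. We obtain $c=14n_0$, and the value of $n_0$ in \cite{Al26a} is enormous. Small examples in positive characteristic are given in Corollary \ref{charp}.

\subsection*{Plan of the paper}
In Section \ref{sec1} we attach a polynomial to every invariant subvariety of a product of lines, and we prove a positivity property for it. In Section \ref{sec2} we extract from this polynomial linear forms on $A_k(\Sigma_m)$. In Section \ref{sec3} we use them to prove the three theorems.

\section{Invariant subvarieties of $(\P^1)^N$}\label{sec1}
For a finite set $V$ we put $X_V=(\P^1)^V$, with the diagonal action of $PGL(2)$. An \emph{invariant subvariety} is an irreducible closed subset preserved by this action. For $H\subset V$ let $\Delta_H\subset X_V$ be the locus where the points labeled by $H$ coincide. For a partition $P$ of $V$ let $\Delta_P=\bigcap_{B\in P}\Delta_B$. For $J\subset V$ let $\pi_J:X_V\rightarrow X_{V\setminus J}$ be the projection. To an invariant subvariety $Y$ we associate the integers
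$$h(Y)=\max\{|H| \: : \: Y\subset\Delta_H\},\qquad c_J(Y)=\dim Y-\dim\pi_J(Y).$$

\begin{Lemma}\label{product}
Let $V=J_0\sqcup\dots\sqcup J_r$, and let $s_0,\dots,s_r$ be integers with sum $\dim Y$. If $c_{J_i}(Y)\geq s_i$ for all $i$, then $Y=Y_0\times\dots\times Y_r$, where $Y_i\subset X_{J_i}$ is an invariant subvariety of dimension $s_i$. If $s_i=1$ then $Y_i$ is the small diagonal.
\end{Lemma}
\begin{proof}
At a general point, the tangent space of $Y$ meets the tangent space of the factor $X_{J_i}$ in dimension $c_{J_i}(Y)$. These subspaces are independent. Hence they have dimension $s_i$, and their direct sum is the whole tangent space of $Y$. So the image $Y_i$ of $Y$ in $X_{J_i}$ has dimension $s_i$, and the inclusion $Y\subset\prod Y_i$ is an equality. Finally, a point with two different coordinates has an orbit of dimension at least two.
\end{proof}

\subsection{The polynomial of an invariant subvariety}
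Let $x_i$ be the affine coordinate on the $i$-th factor, and set
$$p_i=\frac{|x_i|^2}{1+|x_i|^2},\qquad \omega_i=\frac{1}{2\pi}\,dp_i\wedge d\arg x_i.$$
Thus $\omega_i$ is the Fubini--Study form of area one. We take variables $q_i$, $i\in V$, and write $q^T=\prod_{i\in T}q_i$ and $\omega_T=\bigwedge_{i\in T}\omega_i$. Consider the inhomogeneous differential form
$$\Theta_V=\prod_{i\in V}\big(1+(1-q_i)(\omega_i-p_i)\big).$$

\begin{Definition}
The polynomial of an invariant subvariety $Y\subset X_V$ of dimension $e$ is
\begin{equation}\label{defE}
E_Y=\int_Y\Theta_V=\sum_{|T|=e}\ \prod_{i\in T}(1-q_i)\int_Y\prod_{i\notin T}(1-p_i+p_iq_i)\,\omega_T.
\end{equation}
We extend it to invariant cycles by linearity.
\end{Definition}

This is a way of writing the equivariant class of $Y$ in the de Rham model of \cite{AB84}. The equivariant classes of the $\Delta_P$ are studied in \cite{ST22}. The properties we need can be checked directly.

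\begin{Lemma}\label{basic}
The following hold.
\begin{itemize}
\item[(i)] $E_{Y\times Y'}=E_YE_{Y'}$.
\item[(ii)] If $Y\subset\Delta_H\cong\P^1\times X_{V\setminus H}$, then $E_Y$ is obtained from the polynomial of $Y$ in $\P^1\times X_{V\setminus H}$ by substituting $q^H$ for the first variable. In particular $E_{\Delta_P}=\prod_{B\in P}(1-q^B)$.
\item[(iii)] If $f\neq 0$ is an invariant rational function on an invariant subvariety $W$, then $E_{\dv f}=0$.
\end{itemize}
\end{Lemma}
\begin{proof}
Part (i) is Fubini's theorem. Let $\xi$ be the vector field generating the circle action $x\mapsto e^{2\pi\sqrt{-1}t}x$, and consider the odd derivation $d_\xi=d-\iota_\xi$. Since $\iota_\xi\omega_i=-dp_i$, each factor of $\Theta_V$ is $d_\xi$-closed. Let $\Gamma$ be a compact oriented manifold with boundary, with a circle action and an equivariant map to $X_V$. Forms of degree $\dim\Gamma+1$ vanish on $\Gamma$, so $\int_\Gamma\iota_\xi\beta=0$ for any form $\beta$. By Stokes' theorem
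\begin{equation}\label{stokes}
\int_\Gamma d_\xi\beta=\int_{\partial\Gamma}\beta.
\end{equation}

For (ii), let $x,p,\omega$ refer to the first factor of $\Delta_H$, and set
$$\phi(p)=\prod_{i\in H}(1-p+pq_i)-(1-p+pq^H).$$
The two integrands that we must compare differ by $(\phi(p)-\phi'(p)\omega)\,\Theta_{V\setminus H}$. Since $\phi(0)=\phi(1)=0$, the form $\beta=-\frac{1}{2\pi}\phi(p)\,d\arg x$ is smooth on $\P^1$, and $d_\xi\beta=\phi(p)-\phi'(p)\omega$. We conclude by applying (\ref{stokes}) to $\beta\,\Theta_{V\setminus H}$ on an equivariant resolution of $Y$.

For (iii), we may assume that $f$ is not constant. Take an equivariant resolution of $W$ on which $f$ is a morphism to $\P^1$. The integral of $\Theta_V$ over the fiber $f^{*}(t)$, counted with multiplicities, is a continuous function of $t\in\P^1$. By (\ref{stokes}), applied to the inverse image of an arc, it is constant on the set of regular values. So it takes the same value at $0$ and at $\infty$.
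\end{proof}

\subsection{Positivity}
We write $E_Y(z)$ for the polynomial obtained by setting all the $q_i$ equal to $z$, and $[z^u]$ for the coefficient of $z^u$. By (\ref{defE}), $E_Y(z)$ is divisible by $(1-z)^{\dim Y}$.

\begin{Proposition}\label{positive}
Let $Y\subset X_V$ be an invariant subvariety of dimension $e$ and codimension $j$, and let $0\leq u\leq j/2$. Then
$$[z^u]\,\frac{E_Y(z)}{(1-z)^{e-1}}\geq 0.$$
The inequality is strict if $u=0$ or $h(Y)\leq j-u$.
\end{Proposition}
\begin{proof}
Fix $T$ with $|T|=e$. Represent each point $x_i$ by a unit vector $v_i\in\mathbb{C}^2$, and let
$$v_T=\bigotimes_{i\notin T}v_i\in(\mathbb{C}^2)^{\otimes j}.$$
Then $[z^u]\prod_{i\notin T}(1-p_i+p_iz)=\|R_uv_T\|^2$, where $R_u$ is the orthogonal projection onto the subspace of weight $j-2u$.

For $0\leq a\leq j/2$ let $\Pi_a$ be the orthogonal projection onto the isotypic component of $\Sym^{j-2a}\mathbb{C}^2$. In this irreducible representation the weight $j-2u$ has multiplicity one if $a\leq u$, and zero otherwise. By Schur's lemma
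$$\int_{SU(2)}\|R_ugv_T\|^2\,dg=\sum_{a=0}^{u}\frac{\|\Pi_av_T\|^2}{j-2a+1}.$$
The form $\omega_T$ defines a non-negative $SU(2)$-invariant measure on $Y$. So in (\ref{defE}) we may replace $\|R_uv_T\|^2$ by this average. Subtracting the results for $u$ and $u-1$ we get
$$[z^u]\,\frac{E_Y(z)}{(1-z)^{e-1}}=\frac{1}{j-2u+1}\sum_{|T|=e}\int_Y\|\Pi_uv_T\|^2\,\omega_T\geq 0.$$

Since $\sum_T\omega_T$ is a volume form on the smooth locus of $Y$, for the last claim it is enough to show that $\Pi_uv_T\neq 0$ for all $T$ at a general point of $Y$. List the $j$ points $x_i$, $i\notin T$, so that equal points are consecutive. For $1\leq a\leq u$, pair the $a$-th point of the list with the $(a+j-u)$-th. These $u$ pairs are disjoint because $2u\leq j$, and each consists of two different points because $h(Y)\leq j-u$. If $u=0$ there is nothing to check. Now apply the determinant to each pair of factors and multiply the remaining factors. This defines an $SU(2)$-equivariant map $(\mathbb{C}^2)^{\otimes j}\rightarrow\Sym^{j-2u}\mathbb{C}^2$ which does not kill $v_T$. Hence $\Pi_uv_T\neq 0$.
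\end{proof}

\section{Forgetting points on $\Sigma_m$}\label{sec2}
From now on
$$|V|=N=m+3,\qquad k\geq 1,\qquad d=k+3.$$
The stable locus of $X_V$ is the complement of the $\Delta_H$ with $|H|\geq N/2$. It is a principal $PGL(2)$-bundle over the complement of a finite subset of $\Sigma_m$. For a subvariety $Z\subset\Sigma_m$ of positive dimension, we denote by $\widetilde{Z}\subset X_V$ the closure of its inverse image in the stable locus. Then $Z\mapsto\widetilde{Z}$ is a bijection between $k$-dimensional subvarieties of $\Sigma_m$ and $d$-dimensional invariant subvarieties with $h<N/2$. We put $h(Z)=h(\widetilde{Z})$ and $c_J(Z)=c_J(\widetilde{Z})$. The \emph{boundary strata} of dimension $k$ are the $Z$ such that $\widetilde{Z}=\Delta_P$ for a partition $P$ with $d$ parts.

\subsection{Linear forms on the Chow groups of $\Sigma_m$}

\begin{Lemma}\label{descent}
Let $\lambda(Y)$ be a linear function of $E_Y$ which vanishes for all the $d$-dimensional invariant subvarieties $Y$ with $h(Y)\geq N/2$. Then $Z\mapsto\lambda(\widetilde{Z})$ defines a linear form on $A_k(\Sigma_m)$.
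\end{Lemma}
\begin{proof}
Let $f\neq 0$ be a rational function on a subvariety $W\subset\Sigma_m$ of dimension $k+1$, with $\dv f=\sum a_iZ_i$. The divisor of its pull-back to $\widetilde{W}$ is the sum of $\sum a_i\widetilde{Z}_i$ and of an invariant cycle supported outside the stable locus. By Lemma \ref{basic} (iii) we get $\sum a_i\lambda(\widetilde{Z}_i)=0$.
\end{proof}

Let $S\subset J\subset V$. In $E_Y$ substitute $q_i=1-y_i$ for $i\in J$ and $q_i=z$ for $i\notin J$, and let $E_Y^{J,S}(z)$ be the coefficient of the monomial $y^S=\prod_{i\in S}y_i$. That is,
\begin{equation}\label{EJS}
E_Y^{J,S}(z)=\int_Y\prod_{i\in S}(\omega_i-p_i)\wedge\pi_J^{*}\Theta_{V\setminus J}(z).
\end{equation}
If $\dim Y=d\geq |S|$, this polynomial is divisible by $(1-z)^{d-|S|}$.

\begin{Lemma}\label{fiber}
Let $Y$ be an invariant subvariety. The sum of the $E_Y^{J,S}(z)$ over the subsets $S\subset J$ of cardinality $s$ is zero if $c_J(Y)>s$, and is a positive multiple of $E_{\pi_J(Y)}(z)$ if $c_J(Y)=s$.
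\end{Lemma}
\begin{proof}
The components of $\pi_J^{*}\Theta_{V\setminus J}$ of degree greater than $2\dim\pi_J(Y)$ vanish on $Y$. So if $c_J(Y)>s$ the integrand in (\ref{EJS}) has no component of top degree. If $c_J(Y)=s$, only the term $\omega_S$ of the first factor contributes. We obtain $E_{\pi_J(Y)}(z)$ multiplied by the integral of $\sum_S\omega_S$ over a general fiber of $Y\rightarrow\pi_J(Y)$, which is positive.
\end{proof}

The next lemma says that a large set of coinciding points produces a gap in the coefficients. The gap widens as the dimension grows, and this is what will allow us to forget many points.

\begin{Lemma}\label{gap}
Let $Y$ be an invariant subvariety of dimension $d$, and let $0\leq t\leq d-1-|S|$. Then
$$[z^u]\,\frac{E_Y^{J,S}(z)}{(1-z)^t}=0\quad\text{whenever}\quad N-h(Y)-t<u<h(Y)-|J|.$$
\end{Lemma}
\begin{proof}
Let $Y\subset\Delta_H$ with $|H|=h(Y)$. By Lemma \ref{basic} (ii) and (\ref{defE}), $E_Y$ is a linear combination of polynomials of the two types
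$$q^I\prod_{i\in T}(1-q_i),\qquad q^Hq^I\prod_{i\in T}(1-q_i),$$
where $I,T$ are disjoint subsets of $V\setminus H$ and $|T|\geq d-1$. Such a polynomial contributes to $E_Y^{J,S}$ only if $T\cap J\subset S$. In this case $|T\setminus J|\geq t$, so its contribution is divisible by $(1-z)^t$. After the division, a contribution of the first type has degree at most $N-|H|-t$, and one of the second type is divisible by $z^{|H\setminus J|}$.
\end{proof}

\subsection{Detecting a drop in dimension}

\begin{Proposition}\label{key}
Let $J\subset V$, and let $s,\eta$ be integers such that $0\leq s\leq\min\{|J|,d-1\}$ and
\begin{equation}\label{cond}
|J|<\eta\leq\lceil N/2\rceil,\qquad 2\eta\geq N+|J|+s+1-k.
\end{equation}
Then there is a linear form $\lambda$ on $A_k(\Sigma_m)$ such that, for any $k$-dimensional subvariety $Z$,
\begin{itemize}
\item[-] $\lambda(Z)=0$ if $c_J(Z)>s$ or $h(Z)\geq\eta$,
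\item[-] $\lambda(Z)\geq 0$ if $c_J(Z)=s$,
\item[-] $\lambda(Z)>0$ if $c_J(Z)=s$ and $h(Z)\leq\eta-|J|-2$.
\end{itemize}
\end{Proposition}
\begin{proof}
Let $e=d-s$, so that the last inequality in (\ref{cond}) reads $2\eta\geq N+|J|-e+4$. Let $u=\max\{0,N-\eta-e+2\}$. For an invariant subvariety $Y$ of dimension $d$ define
$$\lambda(Y)=\sum_{S\subset J,\ |S|=s}[z^u]\,\frac{E_Y^{J,S}(z)}{(1-z)^{e-1}}.$$
By the choice of $u$ and (\ref{cond}) we have $N-\eta-(e-1)<u<\eta-|J|$. So Lemma \ref{gap} gives $\lambda(Y)=0$ when $h(Y)\geq\eta$. In particular, by Lemma \ref{descent}, $\lambda$ defines a linear form on $A_k(\Sigma_m)$.

By Lemma \ref{fiber} we have $\lambda(Y)=0$ if $c_J(Y)>s$. If $c_J(Y)=s$, then $\pi_J(Y)$ has dimension $e$ and codimension $j=N-|J|-e$, and $\lambda(Y)$ is a positive multiple of
$$[z^u]\,\frac{E_{\pi_J(Y)}(z)}{(1-z)^{e-1}}.$$
If $u=0$ this is positive by Proposition \ref{positive}. If $u>0$, then (\ref{cond}) gives $2u\leq j$, and $j-u=\eta-|J|-2$. Since $h(\pi_J(Y))\leq h(Y)$, we conclude by Proposition \ref{positive} again.
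\end{proof}

\begin{Corollary}\label{step}
Let $\sum a_iZ_i$, with $a_i>0$, be an effective $k$-cycle on $\Sigma_m$. Assume that its class is a real linear combination of classes of subvarieties with $c_J>s$.
\begin{itemize}
\item[(i)] Let $J,s,\eta$ be as in Proposition \ref{key}. If every $Z_i$ satisfies $c_J(Z_i)\geq s$ or $h(Z_i)\geq\eta$, then every $Z_i$ satisfies $c_J(Z_i)\geq s+1$ or $h(Z_i)\geq\eta-|J|-1$.
\item[(ii)] Let $k\geq m/2$. If every $Z_i$ satisfies $c_J(Z_i)\geq s$, then every $Z_i$ satisfies $c_J(Z_i)\geq s+1$.
\end{itemize}
\end{Corollary}
\begin{proof}
In (i), the form $\lambda$ of Proposition \ref{key} vanishes on the cycle and is non-negative on each $Z_i$. So it vanishes on each $Z_i$.

In (ii), for $|H|\geq N/2$ we have $\dim\Delta_H\leq N/2+1<d$. So the hypothesis of Lemma \ref{descent} is empty, and the whole polynomial $E_{\widetilde{Z}}$ is a linear function of the class of $Z$. We argue as before with $\lambda(Y)=\sum_{|S|=s}E_Y^{J,S}(0)$. By Lemma \ref{fiber} and Proposition \ref{positive}, this is zero if $c_J(Y)>s$ and positive if $c_J(Y)=s$.
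\end{proof}

\section{The cones of effective cycles of $\Sigma_m$}\label{sec3}

\subsection{Rigid strata}
We begin with the simplest application.

\begin{proof}[Proof of Theorem \ref{C}]
Let $\widetilde{Z}=\Delta_P$, and assume that $[Z]=\sum a_i[Z_i]$ with $a_i>0$. We must show that $Z_i=Z$ for all $i$. We have $c_B(Z)=1$ for all $B\in P$. By Lemma \ref{product}, $Z$ is the only $k$-dimensional subvariety with $c_B\geq 1$ for all $B\in P$. If $k\geq m/2$ we conclude by Corollary \ref{step} (ii) with $s=0$.

Now let $k<m/2$. Let $b$ be the size of the largest part of $P$, so that $2b+3\leq k$, and let $\eta_1=\lceil N/2\rceil-b-1$. We apply Corollary \ref{step} (i) to each part of $P$, with $s=0$ and $\eta=\lceil N/2\rceil$. It shows that either $Z_i=Z$ or $h(Z_i)\geq\eta_1$.

The conditions (\ref{cond}) also hold for $J=\emptyset$, $s=0$ and $\eta=\eta_1$. The corresponding form vanishes on the $Z_i\neq Z$, and it is positive on $Z$ since $b\leq\eta_1-2$. So $Z$ has coefficient one in $\sum a_iZ_i$. The rest of the sum is an effective cycle of class zero on a projective variety, and hence it is zero.
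\end{proof}

\subsection{From curves on $\cM_{0,n}$ to cycles on $\Sigma_m$}
We will use the birational morphism $\rho:\cM_{0,N}\rightarrow\Sigma_m$ of \cite{Ka93}, see also \cite[Section 8]{Ha03}. Suppose that a stable curve has a component such that each branch attached to it carries fewer than $N/2$ markings. Then $\rho$ contracts these branches and records the resulting configuration on that component. The remaining stable curves are mapped to a finite set.

\begin{Construction}\label{constr}
Let $n,k,m$ be as in Theorem \ref{B}. Since $N-n\geq k-1$, we can choose a partition into non-empty sets
$$V=V_0\sqcup B_1\sqcup\dots\sqcup B_{k-1},\qquad |V_0|=n.$$
Let $b=\max|B_i|$. If $k\geq m/2$, any such partition will do.

If $k<m/2$, we choose it as follows. Write $N-n-(k-1)=2D+\epsilon$ with $\epsilon\in\{0,1\}$, and let $r=\lfloor (k-2)/2\rfloor$. Write $D=D_1+\dots+D_r$ with $0\leq D_i\leq\lceil D/r\rceil$. We take two sets of size $D_i+1$ for each $i$, one set of size $1+\epsilon$, and one more set of size one if $k$ is odd. Then
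\begin{equation}\label{square}
\prod_{i=1}^{k-1}(1-z^{|B_i|})=(1-z)^{k-1}(1+z)^{\epsilon}A(z)^2,\qquad A(z)=\prod_{i=1}^r(1+z+\dots+z^{D_i}).
\end{equation}
Furthermore $2b\leq 4+2m/(k-3)\leq 4+\sqrt{2m}$. Since $k\geq\sqrt{2m}+14n$ and $n\geq 4$, we get
\begin{equation}\label{room}
k\geq 2b+10n+11.
\end{equation}

We call a $k$-dimensional subvariety $Z\subset\Sigma_m$ \emph{split} if $\widetilde{Z}$ is the product of an invariant fourfold $Y_0\subset X_{V_0}$ and of the small diagonals of the $X_{B_i}$. Any such product has $h<N/2$: this follows from its dimension if $k\geq m/2$, and from (\ref{room}) otherwise. So every invariant fourfold $Y_0$ defines a split subvariety $Z(Y_0)$.

Let $\pi:\cM_{0,n+k-1}\rightarrow\cM_{0,n}$ be the morphism forgetting the last $k-1$ markings. It is flat with reduced fibers. Let $\sigma:\cM_{0,n+k-1}\rightarrow\Sigma_m$ be the morphism which attaches a fixed tail marked by $B_i$ at the $i$-th of these markings, or just relabels it if $|B_i|=1$, and then applies $\rho$. We define
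$$\Phi=\sigma_{*}\pi^{*}:A_1(\cM_{0,n})\longrightarrow A_k(\Sigma_m).$$
\end{Construction}

\begin{Lemma}\label{image}
The cone $\Phi(\NE(\cM_{0,n}))$ is spanned by the classes of the split subvarieties. The F-curve of a partition $P_0$ of $V_0$ in four parts is sent to the stratum $Z(\Delta_{P_0})$, and these are all the split strata.
\end{Lemma}
\begin{proof}
Let $P_0$ be a partition of $V_0$ in at least four parts, and take an irreducible closed curve in $\mathcal{M}_{0,P_0}$. Attaching fixed tails and taking the closure we get a curve $C\subset\cM_{0,n}$. The same family of configurations defines an invariant fourfold $Y_C\subset\Delta_{P_0}\subset X_{V_0}$. Every invariant fourfold arises in this way, by taking for $P_0$ the pattern of coincidences at its general point. Moreover, the classes of the curves $C$ span $\NE(\cM_{0,n})$. Indeed, a curve in a stratum $\prod_v\cM_{0,n_v}$ is numerically equivalent to the sum of its push-forwards to the factors.

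So it is enough to prove that $\Phi[C]=[Z(Y_C)]$. The scheme $\pi^{-1}(C)$ is reduced. Its components correspond to the ways of distributing the $k-1$ new markings among the components of the general curve parametrized by $C$. The component on which all of them lie on the varying component is mapped birationally onto $Z(Y_C)$. On any other component of $\pi^{-1}(C)$, the $k$ parameters are shared among at least two components of the curve. Since $\rho$ records at most one of them, the image has dimension less than $k$.
\end{proof}

\subsection{The cone of curves of $\cM_{0,n}$ as a face}
For $k<m/2$ we set
$$\eta_0=\lceil N/2\rceil,\qquad \eta_{s+1}=\eta_0-b-1-s(n+1)\quad\text{for } s=0,\dots,4.$$
By (\ref{room}) the smallest of these integers satisfies
\begin{equation}\label{eta}
2\eta_5\geq N-2b-8n-10\geq N+2n+1-k.
\end{equation}

\begin{Lemma}\label{inverse}
There is a linear map $\Psi:A_k(\Sigma_m)\rightarrow\mathbb{R}[q_i:i\in V_0]$ such that $\Psi\circ\Phi$ is injective. If $k<m/2$, we may require that $\Psi(Z)=0$ whenever $h(Z)\geq\eta_5$.
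\end{Lemma}
\begin{proof}
We will construct $\Psi$ so that $\Psi(Z(Y_0))=E_{Y_0}$. This suffices for injectivity. Indeed, for the F-curve $F$ of a partition $P_0$ we then have $\Psi\Phi[F]=\prod_{B\in P_0}(1-q^B)$. Let $I\subset V_0$ with $2\leq|I|\leq n-2$. The coefficient of $q^I$ in this product is $1$ if $I$ is a union of two parts, $-1$ if $I$ or its complement is a part, and $0$ otherwise. This is the intersection number of $F$ with the boundary divisor $\delta_I$ \cite{KM13}. By \cite{Ke92} the F-curves span $A_1(\cM_{0,n})$, and a class is determined by its intersections with the $\delta_I$. Hence $\Psi\circ\Phi$ is injective.

By Lemma \ref{basic}, the polynomial attached to $Z(Y_0)$ is $E_{Y_0}\prod_i(1-q^{B_i})$. If $k\geq m/2$, we saw in the proof of Corollary \ref{step} that $E_{\widetilde{Z}}$ is a linear function of the class of $Z$. We define $\Psi(Z)$ by setting $q_i=0$ in it for all $i\notin V_0$.

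Let $k<m/2$. Choose $t\in\{k+1-n,k+2-n\}$ so that $k-1-t=2a$ is even, and let $u=\lfloor (N-n-t)/2\rfloor$. Note that $t\leq d-1-|S|$ for all $S\subset V_0$. Define
$$\Psi'(Y)=\sum_{S\subset V_0}\ \prod_{i\in S}(1-q_i)\cdot[z^u]\,\frac{E_Y^{V_0,S}(z)}{(1-z)^t}.$$
By (\ref{eta}) we have $2\eta_5>N+n-t+1$, and therefore $N-\eta_5-t<u<\eta_5-n$. By Lemma \ref{gap}, $\Psi'(Y)=0$ when $h(Y)\geq\eta_5$. By Lemma \ref{descent}, $\Psi'$ is defined on $A_k(\Sigma_m)$.

Let $K(z)=(1-z)^aA(z)$. By (\ref{square}) we have $\deg K=u$ and
$$\Psi'(Z(Y_0))=\gamma E_{Y_0},\qquad \gamma=[z^u]\,(1+z)^{\epsilon}K(z)^2.$$
Since $K(z)=(-1)^az^uK(1/z)$, we get
$$\gamma=\frac{(-1)^a}{2\pi}\int_0^{2\pi}(1+\cos\theta)^{\epsilon}\,\big|K(e^{\sqrt{-1}\theta})\big|^2\,d\theta\neq 0.$$
So we may take $\Psi=\gamma^{-1}\Psi'$.
\end{proof}

\begin{thm}\label{face}
The map $\Phi$ is injective. If the class of an effective $k$-cycle on $\Sigma_m$ lies in the image of $\Phi$, then all the components of the cycle are split.
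\end{thm}
\begin{proof}
Injectivity follows from Lemma \ref{inverse}. Let $\sum a_iZ_i$, with $a_i>0$, be the cycle. By Lemma \ref{image} its class is a linear combination of classes of split subvarieties. These have $c_{V_0}=4$ and $c_{B_j}=1$ for all $j$. Conversely, by Lemma \ref{product}, a $k$-dimensional subvariety with $c_{V_0}\geq 4$ and $c_{B_j}\geq 1$ for all $j$ is split.

If $k\geq m/2$, we apply Corollary \ref{step} (ii) to each $B_j$ with $s=0$, and to $V_0$ with $s=0,1,2,3$ in turn. We conclude that every $Z_i$ is split.

Let $k<m/2$. By (\ref{room}), the conditions (\ref{cond}) hold for $J=B_j$, $s=0$ and $\eta=\eta_0$. By Corollary \ref{step} (i), each $Z_i$ satisfies either $h(Z_i)\geq\eta_1$, or $c_{B_j}(Z_i)\geq 1$ for all $j$.

By (\ref{eta}), the conditions (\ref{cond}) also hold for $J=V_0$, $0\leq s\leq 3$ and $\eta=\eta_{s+1}$. We apply Corollary \ref{step} (i) for $s=0,1,2,3$ in turn. Since $\eta_{s+1}-n-1=\eta_{s+2}$, the conclusion of each step is the hypothesis of the next one. At the end each $Z_i$ satisfies either $h(Z_i)\geq\eta_5$ or $c_{V_0}(Z_i)\geq 4$.

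Hence every non-split $Z_i$ has $h(Z_i)\geq\eta_5$. Let $R$ be the part of the cycle formed by these components. Then $\Psi[R]=0$. On the other hand, $[R]$ lies in the image of $\Phi$, because so do the class of the whole cycle and the classes of its split components. Since $\Psi\circ\Phi$ is injective we get $[R]=0$, and since $R$ is effective, $R=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{face} and Lemma \ref{image}, $\Phi$ is injective, and if a sum of effective classes lies in $\Phi(\NE(\cM_{0,n}))$ then so does each summand. Thus this cone is a face of $\Eff_k(\Sigma_m)$. A stratum lies on it if and only if it is split, and by Lemma \ref{image} the split strata are the images of the F-curves.
\end{proof}

\subsection{Fulton's question for $\Sigma_m$}
Our proof of Theorem \ref{face} is analytic, but what it says about strata holds in any characteristic.

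\begin{Proposition}\label{transfer}
Let $n,k,m$ be as in Theorem \ref{B}, and let the ground field be any algebraically closed field. If $\Eff_k(\Sigma_m)$ is generated by boundary strata, then $\NE(\cM_{0,n})$ is generated by F-curves.
\end{Proposition}
\begin{proof}
The linear relations among F-curves do not depend on the field \cite{Ke92}. The same is true for the strata of $\Sigma_m$. Indeed, by \cite{EG98}, $A_k(\Sigma_m)$ is an equivariant Chow group of the stable locus. By the projective bundle formula and excision, it is the part of degree $m-k$ of the quotient of
$$\mathbb{R}[\tau_i:i\in V]/(\tau_i^2-\tau_j^2)$$
by the ideal generated by the classes of the $\Delta_H$ with $|H|\geq N/2$. Here the class of any $\Delta_P$ is the product of the $\tau_i+\tau_j$ over the edges of a forest whose connected components are the parts of $P$.

The map $\Phi$ is defined over any field. It preserves effectivity, and it sends F-curves to strata as in Lemma \ref{image}. Over $\mathbb{C}$, Theorem \ref{face} shows the following, for any $\alpha\in A_1(\cM_{0,n})$: if $\Phi(\alpha)$ is a non-negative combination of strata, then $\alpha$ is a non-negative combination of F-curves. This statement involves only the linear relations above, so it holds over any field. It remains to apply it to the class of a curve.
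\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $n_0$ be as in Alexeev's theorem, and let $c=14n_0$. If $\sqrt{2m}+c\leq k\leq m-c$, then Proposition \ref{transfer} applies with $n=n_0$. Hence $\Eff_k(\Sigma_m)$ is not generated by boundary strata.
\end{proof}

In the same way, the range $k\geq m/2$ and the explicit counterexamples of \cite{Al26b} give the following.

\begin{Corollary}\label{charp}
In characteristic $p>0$, let $n=33,28,40,17$ for $p=2,3,5,7$ respectively, and let $n=2p+2$ for $p\geq 11$. Then $\Eff_k(\Sigma_m)$ is not generated by boundary strata for $m/2\leq k\leq m+4-n$. For instance, in characteristic $7$ this applies to the $13$-cycles of the smooth Fano variety $\Sigma_{26}$.
\end{Corollary}

Finally, no compactification lying between $\cM_{0,N}$ and $\Sigma_m$ behaves better. This covers in particular the Hassett spaces with equal weights \cite{Ha03}, however small the weights are.

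\begin{Corollary}
Let $\cM_{0,m+3}\rightarrow X\rightarrow\Sigma_m$ be a factorization of $\rho$ into birational morphisms of projective varieties, and let $k$ be as in Theorem \ref{A}. Then $\Eff_k(X)$ is not generated by images of boundary strata of $\cM_{0,m+3}$.
\end{Corollary}
\begin{proof}
The push-forward $\Eff_k(X)\rightarrow\Eff_k(\Sigma_m)$ is surjective. It sends the class of the image of a stratum to zero or to a positive multiple of a stratum of $\Sigma_m$. So the claim follows from Theorem \ref{A}.
\end{proof}

\end{document}
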